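\documentclass[11pt,english]{article}
\usepackage[margin=2cm,bottom=23mm,top=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}

\title{A short proof that unique subgraphs are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subgraph of a graph $H$ is called unique if no other subgraph of $H$ is isomorphic to it. Let $f(n)$ be the largest number of unique subgraphs that an $n$-vertex graph can have, divided by $2^{\binom n2}/n!$, the asymptotic number of unlabelled $n$-vertex graphs. Answering a question of Erd\H{o}s from 1975, Brada\v{c} and Christoph proved that $f(n)\to 0$. We give a short proof of their theorem, which also yields the stronger bound $f(n)=O(1/\log n)$. It consists of estimating the edge boundary of a single subset of the hypercube in two ways.
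\end{abstract}

\section{Introduction}

How many different graphs can one host graph contain? Questions of this kind form the theory of universal graphs, which goes back to Rado~\cite{rado}. Counting usually gives an obvious limit on what a host can contain, and one would like to know whether this limit can be approached. Sometimes it can, as in Alon's theorem~\cite{alon} on the smallest graph containing all $k$-vertex graphs as induced subgraphs.

In the problem considered here, the obvious limit is the total number of unlabelled graphs. Its asymptotic value is a classical result credited to P\'olya. For the error term below, see Oberschelp~\cite{oberschelp} or Harary and Palmer~\cite[Chapter~9]{harary-palmer}.

\begin{theorem}[P\'olya; Oberschelp]\label{thm:polya}
The number $g_n$ of isomorphism classes of $n$-vertex graphs satisfies
\[ g_n=\bigl(1+O(n^2 2^{-n})\bigr)\frac{2^{\binom n2}}{n!}. \]
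\end{theorem}

Following Entringer and Erd\H{o}s~\cite{entringer-erdos}, call a subgraph of $H$ \emph{unique} if it is not isomorphic to any other subgraph of $H$. Here subgraphs need not be induced or spanning. If $H$ has $n$ vertices, put
\[ f(H):=\frac{\text{number of unique subgraphs of }H}{2^{\binom n2}/n!}, \]
and write $f(n)$ for the largest value of $f(H)$ among $n$-vertex graphs. Lower bounds on $f(n)$ of the form $e^{-O(n^{3/2})}$, $e^{-O(n\log n)}$ and $e^{-O(n)}$ were obtained in turn by Entringer and Erd\H{o}s~\cite{entringer-erdos}, Harary and Schwenk~\cite{harary-schwenk} and Brouwer~\cite{brouwer}. Erd\H{o}s~\cite{erdos} then asked whether $f(n)$ is bounded away from zero. Almost fifty years later, Brada\v{c} and Christoph~\cite{bradac-christoph} showed that in fact $f(n)\to0$. They suggested, without a full verification, that their argument gives $f(n)=O(\log\log\log n/\log\log n)$, and they explained why their approach is unlikely to go below $\log\log n/\log n$. We give a simpler proof with a better bound.

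\begin{theorem}\label{thm:main}
We have
\[ f(n)\le \frac{1+o(1)}{\sqrt2\,\log_2 n}. \]
In particular, $\lim_{n\to\infty}f(n)=0$.
\end{theorem}

The proof in~\cite{bradac-christoph} first reduces the problem to bounding the probability that the random graph $\calG(n,1/2)$ has exactly one embedding into $H$. An analysis of the random graph process then shows that a counterexample $H$ has only $O(n)$ non-edges. Finally, such graphs are ruled out by a switching argument, which combines an iterative selection of vertices, Azuma's inequality and a union bound over all bijections. We keep the initial reduction, and we also use the observation from~\cite{bradac-christoph} that adding edges to a graph cannot increase its number of embeddings. The other two steps are replaced by one double count, which treats all graphs $H$ alike.

The double count rests on two textbook facts about the hypercube: the edge-isoperimetric inequality and the bound on the total influence of a monotone Boolean function. Relating isoperimetry to influences is a familiar idea in the study of thresholds; see, for example, Kahn and Kalai~\cite{kahn-kalai}. Each fact takes a few lines to prove and we include both proofs, so Theorem~\ref{thm:polya} is the only result we quote.

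\medskip
\noindent\textbf{Notation, terminology and preliminaries.} From now on, logarithms are to base $2$, and $N=\binom n2$. Implicit constants are absolute. A \emph{labelled graph} is a graph on the vertex set $[n]=\{1,\dots,n\}$, and we identify it with its edge set. For labelled graphs $G$ and $H$, an \emph{embedding} of $G$ into $H$ is a permutation $\pi\in S_n$ with $\pi(G)\subseteq H$. We write $\calU(H)$ for the family of labelled graphs with exactly one embedding into $H$. Thus $|\calU(H)|/2^N$ is the probability that $\calG(n,1/2)$ has exactly one embedding into $H$.

The \emph{hypercube} $Q_d$ is the graph whose vertices are the subsets of a $d$-element ground set, two subsets being adjacent if they differ in exactly one element. In particular, the labelled graphs are the vertices of $Q_N$. For $\calA\subseteq V(Q_d)$, let $e(\calA)$ be the number of edges of $Q_d$ inside $\calA$, and let the \emph{boundary} $\partial\calA$ be the set of edges with exactly one endpoint in $\calA$. As $Q_d$ is $d$-regular,
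\begin{equation}\label{eq:degree}
|\partial\calA|=d|\calA|-2e(\calA).
\end{equation}
A family is a \emph{down-set} if it is closed under taking subsets.

\subsection{Proof sketch}

By the reduction from~\cite{bradac-christoph} (Lemma~\ref{lem:reduction}), it is enough to show that $\calU=\calU(H)$ is a small part of $Q_N$. On the one hand, $\calU$ is the difference of two down-sets: the graphs with at least one embedding, and those with at least two. This forces its boundary to have size at most $2^N\sqrt N$. On the other hand, sorting the graphs in $\calU$ by their embedding cuts $\calU$ into $n!$ equal pieces, with no edges of $Q_N$ between them. Small sets in the hypercube have relatively large boundary, so the boundary of $\calU$ has size at least $|\calU|\log n!$. The theorem follows because $\sqrt N$ has order $n$, while $\log n!$ has order $n\log n$.

\section{Proof of Theorem~\ref{thm:main}}

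\subsection{Reduction to labelled graphs}

The following is one direction of~\cite[Lemma~2.1]{bradac-christoph}. We reproduce the argument, keeping track of the error term.

\begin{lemma}\label{lem:reduction}
Every graph $H$ on $[n]$ satisfies $f(H)\le |\calU(H)|/2^N+O(n^22^{-n})$.
\end{lemma}

\begin{proof}
Up to isomorphism, there are at most $ng_{n-1}$ graphs with fewer than $n$ vertices. Let $s_n$ be the number of unlabelled $n$-vertex graphs with a non-trivial automorphism. Each of these has at most $n!/2$ labelled versions, so $2^N\le n!\,(g_n-s_n/2)$, that is, $s_n\le 2(g_n-2^N/n!)$. By Theorem~\ref{thm:polya}, these two kinds of graphs account for at most
\[ ng_{n-1}+s_n=O(n^22^{-n})\cdot 2^N/n! \]
unique subgraphs of $H$.

Any other unique subgraph has $n$ vertices and no non-trivial automorphism, and hence has $n!$ labelled versions. All of them lie in $\calU(H)$, since two embeddings with the same image differ by an automorphism. So there are at most $|\calU(H)|/n!$ such subgraphs. Dividing by $2^N/n!$ gives the lemma.
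\end{proof}

\subsection{Two facts about the hypercube}

Both lemmas in this subsection are well known, as are their proofs; see~\cite[Chapter~2]{odonnell} for background. The first is the simple form of Harper's edge-isoperimetric inequality~\cite{harper}.

\begin{lemma}\label{lem:iso}
Every non-empty $\calA\subseteq V(Q_d)$ satisfies $|\partial\calA|\ge|\calA|\log(2^d/|\calA|)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:degree}, the claim is that $2e(\calA)\le|\calA|\log|\calA|$. We use induction on $|\calA|$, the case $|\calA|=1$ being trivial. If $|\calA|\ge2$, some element of the ground set lies in some but not all members of $\calA$. It splits $\calA$ into two parts, of sizes $1\le a\le b$, and the edges between the parts form a matching. Hence
\[ 2e(\calA)\le a\log a+b\log b+2a=a\log(2a)+b\Bigl(\log b+\frac ab\Bigr)\le(a+b)\log(a+b), \]
where the last step uses $2a\le a+b$ and the inequality $x\le\log(1+x)$ for $x=a/b\in[0,1]$.
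\end{proof}

\begin{lemma}\label{lem:down}
Every down-set $\calD\subseteq V(Q_d)$ satisfies $|\partial\calD|\le 2^{d-1}\sqrt d$.
\end{lemma}

\begin{proof}
Counting each edge inside $\calD$ at its larger endpoint gives $e(\calD)=\sum_{S\in\calD}|S|$. For a uniformly random $S\in V(Q_d)$, the quantity $d-2|S|$ is a sum of $d$ independent random signs, so it is symmetric about $0$ and has variance $d$. By~\eqref{eq:degree}, this symmetry and the Cauchy--Schwarz inequality,
\[ |\partial\calD|=\sum_{S\in\calD}\bigl(d-2|S|\bigr)\le\frac12\sum_{S\in V(Q_d)}\bigl|d-2|S|\bigr|\le 2^{d-1}\sqrt d. \qedhere \]
\end{proof}

\subsection{Graphs with a unique embedding}

\begin{lemma}\label{lem:key}
For $n\ge2$, every graph $H$ on $[n]$ satisfies $|\calU(H)|/2^N\le\sqrt N/\log n!$.
\end{lemma}

\begin{proof}
Write $\calU=\calU(H)$, which we may assume is non-empty. Let $\calD_i$ be the family of labelled graphs with at least $i$ embeddings into $H$. If $G\subseteq G'$, then every embedding of $G'$ is an embedding of $G$, so $\calD_i$ is a down-set in $Q_N$. Since $\calU=\calD_1\setminus\calD_2$, we have $\partial\calU\subseteq\partial\calD_1\cup\partial\calD_2$, and Lemma~\ref{lem:down} gives
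\begin{equation}\label{eq:upper}
|\partial\calU|\le 2^N\sqrt N.
\end{equation}

For $\pi\in S_n$, let $\calU_\pi$ consist of the graphs whose only embedding into $H$ is $\pi$. These $n!$ classes partition $\calU$. They have equal size, because $G\mapsto\pi(G)$ is a bijection from $\calU_\pi$ to $\calU_{\mathrm{id}}$. Thus $0<|\calU_\pi|\le 2^N/n!$. Moreover, no edge of $Q_N$ joins two different classes: if $G\subseteq G'$ both lie in $\calU$, then the embedding of $G'$ must also be the embedding of $G$. So $\partial\calU$ is the disjoint union of the sets $\partial\calU_\pi$, and Lemma~\ref{lem:iso} gives
\begin{equation}\label{eq:lower}
|\partial\calU|=\sum_{\pi\in S_n}|\partial\calU_\pi|\ge\sum_{\pi\in S_n}|\calU_\pi|\log n!=|\calU|\log n!.
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\sqrt N\le n/\sqrt2$ and $\log n!=(1+o(1))\,n\log n$, Lemmas~\ref{lem:reduction} and~\ref{lem:key} yield
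\[ f(n)\le\frac{\sqrt N}{\log n!}+O(n^22^{-n})\le\frac{1+o(1)}{\sqrt2\,\log n}. \qedhere \]
\end{proof}

\section{Concluding remarks}

The error term in Theorem~\ref{thm:polya} matters only for the rate of decay. To conclude that $f(n)\to0$, the estimate $g_n=(1+o(1))2^N/n!$ quoted in~\cite{bradac-christoph} is enough.

Shu, Wu and Xue~\cite{shu-wu-xue} recently showed that hypergraphs behave differently: for every fixed $k\ge3$, the $k$-uniform analogue of $f(n)$ is at least $2/9-o(1)$. Our argument shows where the uniformity enters. The proof of Lemma~\ref{lem:key} applies unchanged to $k$-uniform hypergraphs with $N=\binom nk$, but for $k\ge3$ the resulting bound $\sqrt N/\log n!$ tends to infinity.

We have not addressed lower bounds on $f(n)$. We expect $1/\log n$ to be the correct order of magnitude, and a natural candidate for $H$ is the graph version of the construction in~\cite{shu-wu-xue}, namely the complement of a random graph with about $\log n!$ edges.

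\begin{thebibliography}{99}

\bibitem{alon}
N.~Alon, Asymptotically optimal induced universal graphs, \emph{Geom. Funct. Anal.} 27 (2017), 1--32.

\bibitem{bradac-christoph}
D.~Brada\v{c} and M.~Christoph, Unique subgraphs are rare, arXiv:2410.16233 (2024).

\bibitem{brouwer}
A.~E.~Brouwer, On the number of unique subgraphs of a graph, \emph{J. Combin. Theory Ser. B} 18 (1975), 184--185.

\bibitem{entringer-erdos}
R.~C.~Entringer and P.~Erd\H{o}s, On the number of unique subgraphs of a graph, \emph{J. Combin. Theory Ser. B} 13 (1972), 112--115.

\bibitem{erdos}
P.~Erd\H{o}s, Problems and results in graph theory and combinatorial analysis, in \emph{Proceedings of the Fifth British Combinatorial Conference (Aberdeen, 1975)}, Utilitas Math., 1976, 169--192.

\bibitem{harary-palmer}
F.~Harary and E.~M.~Palmer, \emph{Graphical Enumeration}, Academic Press, 1973.

\bibitem{harary-schwenk}
F.~Harary and A.~J.~Schwenk, On the number of unique subgraphs, \emph{J. Combin. Theory Ser. B} 15 (1973), 156--160.

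\bibitem{harper}
L.~H.~Harper, Optimal assignments of numbers to vertices, \emph{J. Soc. Indust. Appl. Math.} 12 (1964), 131--135.

\bibitem{kahn-kalai}
J.~Kahn and G.~Kalai, Thresholds and expectation thresholds, \emph{Combin. Probab. Comput.} 16 (2007), 495--502.

\bibitem{oberschelp}
W.~Oberschelp, Kombinatorische Anzahlbestimmungen in Relationen, \emph{Math. Ann.} 174 (1967), 53--78.

\bibitem{odonnell}
R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{rado}
R.~Rado, Universal graphs and universal functions, \emph{Acta Arith.} 9 (1964), 331--340.

\bibitem{shu-wu-xue}
X.~Shu, Z.~Wu and Y.~Xue, Abundance of unique subhypergraphs, arXiv:2606.02546 (2026).

\end{thebibliography}

\end{document}
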